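\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assu}[theo]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Adaptive dynamics with random catastrophes]{Adaptive dynamics with random catastrophes: breakdown of Haldane's formula and slowing down of evolutionary branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an individual-based population with a continuum of traits, logistic competition and rare mutations. Catastrophes occur at rate $r$ and spare each individual with a random, trait-dependent probability $\Theta$. We prove that the population converges to a jump process on communities of any size, and that the speed of this process goes through a phase transition. Let $a$ be the growth rate of the resident and $\gamma$ the positive root of $a\gamma=r\E[\Theta^{-\gamma}-1]$. A mutant with a small advantage $s$ invades with probability of order $s$ if $\gamma>1$, $s/\ln(1/s)$ if $\gamma=1$, and $s^{1/\gamma}$ if $\gamma<1$. We identify the three constants. The canonical equation of adaptive dynamics therefore holds for $\gamma>1$, with the harmonic mean of the population size, and is replaced for $\gamma<1$ by an equation that is nonlinear in the selection gradient. Finally, with mutation steps of size $\sigma$, evolutionary branching takes a time $\sigma^{-\chi+o(1)}$. The exponent $\chi$ is explicit and can be arbitrarily larger than its classical value $2$, even when $\gamma>1$.
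\end{abstract}

\maketitle

\section{Introduction}

How fast does a population adapt when it is repeatedly cut down by fires, floods or epidemics? In a constant environment, the theory of adaptation rests on three results. By Haldane's formula \cite{Haldane}, a mutant with a small advantage invades with a probability proportional to this advantage. By the canonical equation \cite{DL}, a trait then moves at a speed proportional to the selection gradient. Where the gradient vanishes, the population may split in two, which is called evolutionary branching \cite{Metz}. Champagnat \cite{Ch} and Champagnat and M\'el\'eard \cite{CM} derived this picture from an individual-based model, using the fact that the residents stay at equilibrium between mutations.

We carry out the same programme in the presence of catastrophes, and find that all three results change. Our starting point is the work of Ferragu, Marguet and Smadi \cite{FMS}. For two types, they show that the outcome of competition is given by the usual invasion fitnesses, once each growth rate $a$ is replaced by
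\[
\bar a=a+r\E[\ln\Theta].
\]
Here $r$ is the rate of catastrophes and $\Theta$ is the probability of surviving one. They also compute the invasion probability of a single mutant, and they ask how far mean growth rates of rare types determine long-term dynamics. On the evolutionary time scale, our answer is that these rates decide which transitions can occur, but not even the order of magnitude of the time they take.

The speed of evolution involves another average,
\[
\hat a=a+r\E[1-1/\Theta]<\bar a .
\]
When $\hat a>0$, Haldane's formula and the canonical equation hold up to the factor $\hat a/\bar a$. When $\hat a<0<\bar a$, the population persists but both fail: an advantage $s$ gives an invasion probability of order $s^{1/\gamma}$, where $\gamma\in(0,1)$ solves $a\gamma=r\E[\Theta^{-\gamma}-1]$. This regime is wide. If each catastrophe kills $99\%$ of the individuals, it is the range $\ln 100<a/r<99$.

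The exponent has a simple interpretation. A mutant lineage needs a time $1/s$ to benefit from its advantage. During this time the resident density drops to about $s^{1/\gamma}$, and the lineage has to pass through this bottleneck.

The same effect appears at a branching point, even when the total population is safe from deep bottlenecks. For two branches at distance $\Delta$, the force that maintains their coexistence is of order $\Delta^2$, and so is the variance of the noise acting on their ratio. Each branch thus keeps becoming rare, and loses its new mutants when it does. We show that the time needed for branching is $\sigma^{-\chi+o(1)}$, with
\[
\chi=1+\max\Big(1,\frac{v}{k\bar a}\Big).
\]
Here $\sigma$ is the size of mutations, $k$ is the curvature of the competition kernel, and $v=r\E[(\partial_x\ln\Theta)^2]$ measures how selective the catastrophes are.

The role of the harmonic mean of the population size goes back to Ewens \cite{Ewens}; see also \cite{OW}. Ripa and Dieckmann \cite{RD} derived a canonical equation for variable environments by approximation arguments. Boenkost and Kersting \cite{BK} studied Haldane's formula for branching processes in independent environments. Johansson and Ripa \cite{JR} observed that fluctuations can prevent branching by driving one branch extinct. Our mechanism is different, since it operates in a limit where no branch is ever lost. Rigorous results for periodically changing environments are given in \cite{EK}, and other recent studies of selection under mass mortality include \cite{Lin,MS}. To our knowledge, the convergence theorem and the exponents $1/\gamma$ and $\chi$ obtained here are new.

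Several tools come from elsewhere. The survival probability of one mutant is computed from Kendall's formula \cite{Kendall}, as in \cite{FMS}, and the decomposition into successive invasions follows \cite{Ch,CM}. Proposition \ref{prop_stat} is a counterpart, for jumps, of results known for white noise \cite{RO}. The stable law behind the exponent $1/\gamma$ is of the type found by Kesten, Kozlov and Spitzer \cite{KKS} for random walks in random environment, with constants as in \cite{ESZ}. We give a direct proof because we need uniformity in the trait.

Section \ref{sec_model} defines the model. Section \ref{sec_results} states the convergence theorem and then the results on Haldane's formula, the canonical equation and branching. The proofs are in Section \ref{sec_proofs}, and two computations are left to the appendices.

\section{Model}\label{sec_model}

Traits belong to a compact convex set $\X\subset\R^d$. Let $\lambda(x)$, $\mu(x)$ and $\beta(x,y)$ be positive functions of class $C^3$. Let $\Theta$ be a random function on $\X$, with values in a fixed compact subset of $(0,1)$ and with $C^3$ norm bounded by a constant. Let $m$ be a bounded symmetric probability density on the unit ball. Given a scaling parameter $K$, the \emph{density} $Z^K_t(x)$ is the number of individuals with trait $x$ divided by $K$. The dynamics is as follows.
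\begin{itemize}
\item Births: an individual with trait $x$ gives birth at rate $\lambda(x)$. With probability $u_K$ the child is a mutant with trait $x+\sigma h$, where $h$ has density $m$. Otherwise it has trait $x$. Mutants outside $\X$ are discarded.
\item Deaths: an individual with trait $x$ dies at rate $\mu(x)+\sum_y\beta(x,y)Z_t^K(y)$.
\item Catastrophes: at the times $T_1<T_2<\cdots$ of a Poisson process of rate $r>0$, independent copies $\Theta_1,\Theta_2,\dots$ of $\Theta$ are drawn. At time $T_j$, individuals survive independently, with probability $\Theta_j(x)$ for trait $x$.
\end{itemize}
With two traits and no mutation, this is the model of \cite{FMS}. Set
\[
a=\lambda-\mu,\qquad \Lambda_t(x)=a(x)t+\sum_{T_j\le t}\ln\Theta_j(x),\qquad \bar a(x)=\E[\Lambda_1(x)].
\]
We assume throughout that $\bar a>0$ on $\X$.

For a finite set $A\subset\X$, the Lotka--Volterra system with catastrophes is the Markov process $Z$ on $(0,\infty)^A$ defined by
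\begin{equation}\label{LV}
Z_t(x)=Z_0(x)e^{L_t(x)}\quad(x\in A),\qquad
L_t(y)=\Lambda_t(y)-\sum_{x\in A}\beta(y,x)\int_0^tZ_u(x)\,du\quad(y\in\X).
\end{equation}
We use the standard condition under which every deterministic community has a globally attracting equilibrium \cite{CJR}.

\begin{assu}\label{PD}
There is a continuous function $w>0$ such that, for every finite $A$, the matrix $(w(x)\beta(x,y))_{x,y\in A}$ is symmetric and positive definite.
\end{assu}

Write $B=(\beta(x,y))_{x,y\in A}$, and define
\[
z_A=B^{-1}(\bar a(x))_{x\in A},\qquad F_A(y)=\bar a(y)-\sum_{x\in A}\beta(y,x)z_A(x),\qquad f(y,x)=F_{\{x\}}(y).
\]
The function $F_A$ is the averaged invasion fitness, and it vanishes on $A$. We call $A$ \emph{viable} if all coordinates of $z_A$ are positive.

If $A$ is viable and $F_A(y)>0$, there is a unique viable subset $A^y$ of $A\cup\{y\}$ such that $F_{A^y}\le0$ on $A\cup\{y\}$, and it contains $y$. It is the support of the maximizer, over nonnegative vectors indexed by $A\cup\{y\}$, of the strictly concave function $z\mapsto\sum_xw(x)z(x)\big(\bar a(x)-\frac12\sum_{x'}\beta(x,x')z(x')\big)$. As in \cite{CM}, we exclude ties.

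\begin{assu}\label{ND}
For every viable $A$ and almost every $y$, either $F_A(y)<0$, or $F_A(y)>0$ and $F_{A^y}<0$ on $A\setminus A^y$.
\end{assu}

Both assumptions hold, for example, if $\beta$ is a Gaussian kernel and $\bar a$ is a polynomial (Appendix \ref{app_ND}).

\section{Results}\label{sec_results}

\subsection{Convergence to a polymorphic evolution sequence}

Between mutations, the equilibrium of the classical theory is replaced by a stationary process.

\begin{prop}\label{prop_stat}
If $A$ is viable, then \eqref{LV} has a unique invariant probability $\pi_A$ on $(0,\infty)^A$. It has bounded support and mean $z_A$.
\end{prop}

For $x\in A$ and $y\in\X$, let
\begin{equation}\label{def_p}
p_A(x,y)=\E\bigg[\frac{Z_0(x)}{z_A(x)}\Big(\lambda(y)\int_0^\infty e^{-L_t(y)}dt\Big)^{-1}\bigg],\qquad Z_0\sim\pi_A,
\end{equation}
with $1/\infty=0$, and let $p_A(x,y)=0$ for $y\notin\X$. This will be the invasion probability of a mutant $y$ born from a parent $x$. The first factor appears because more mutants are born when the parent type is abundant. We shall see that $L_t(y)/t\to F_A(y)$, so that $p_A(x,y)$ is positive if $F_A(y)>0$ and zero if $F_A(y)<0$.

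\begin{defi}
The \emph{polymorphic evolution sequence} $(A^\sigma_t)_{t\ge0}$ is the Markov jump process on viable sets which, for each $x\in A$, jumps from $A$ to $A^{x+\sigma h}$ at rate
\[
\lambda(x)\,z_A(x)\,p_A(x,x+\sigma h)\,m(h)\,dh .
\]
\end{defi}

The total jump rate is bounded, since $\sum_xz_A(x)\le\max\bar a/\min\beta$.

\begin{theo}\label{th_PES}
Suppose that Assumptions \ref{PD} and \ref{ND} hold, that $\sigma$ is fixed, and that
\begin{equation}\label{window}
\ln K\ll\frac1{Ku_K}\ll K^\eps\qquad\text{for every }\eps>0 .
\end{equation}
Suppose that the initial traits form a viable set and that their densities converge to positive constants. Then, as $K\to\infty$, the set of traits present at time $t/(Ku_K)$ converges to $A^\sigma_t$ in the sense of finite-dimensional distributions.
\end{theo}

In \cite{Ch,CM}, the upper bound in \eqref{window} is $e^{\eps K}$. A polynomial bound is natural here, because the lifetime of a population exposed to catastrophes scales as a power of $K$ \cite{Lande}.

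\begin{rem}\label{rem_TSS}
For a monomorphic initial population, Assumption \ref{PD} is not needed before the first coexistence. More precisely, let $\beta$ be arbitrary, and suppose that $f(y,x)f(x,y)\neq0$ for every $x$ and almost every $y$. The theorem holds if both processes are killed at the first successful invasion of a resident $x$ by a mutant $y$ with $f(x,y)>0$. Here an invasion is successful if the mutant reaches density $(\ln K)^{-3}$. Our proof covers this case. Theorem \ref{th_Haldane}(ii) and Theorem \ref{th_CEAD} also hold for arbitrary $\beta$.
\end{rem}

The remaining results concern the limit process, so that $\sigma\to0$ is always taken after $K\to\infty$.

\subsection{When Haldane's formula breaks down}

Without catastrophes, $p_A(x,y)=F_A(y)_+/\lambda(y)$, which is Haldane's formula for this model. To describe what replaces it, define for each trait $x$
\[
\Psi(\theta)=\ln\E[e^{-\theta\Lambda_1(x)}]=-a(x)\theta+r\E[\Theta(x)^{-\theta}-1],\qquad I=\int_0^\infty e^{-\Lambda_t(x)}dt .
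\]
The function $\Psi$ is strictly convex and tends to infinity, with $\Psi(0)=0$ and $\Psi'(0)=-\bar a(x)<0$. It therefore has a unique positive root $\gamma=\gamma(x)$. With $\hat a(x)=-\Psi(1)$, we have $\gamma>1$ if and only if $\hat a>0$. Put $\kappa=\gamma\wedge1$ and
\begin{equation}\label{def_c}
\mathfrak c(x)=\begin{cases}
\hat a(x)&\text{if }\gamma>1,\\[2pt]
\Psi'(1)&\text{if }\gamma=1,\\[2pt]
\displaystyle\Gamma\Big(1+\frac1\gamma\Big)\bigg(\frac{\Psi'(\gamma)}{\Gamma(1-\gamma)\,\E[I^{\gamma-1}]^2}\bigg)^{1/\gamma}&\text{if }\gamma<1,
\end{cases}
\qquad
e_\sigma(x)=\begin{cases}
\sigma&\text{if }\gamma>1,\\[2pt]
\sigma/\ln(1/\sigma)&\text{if }\gamma=1,\\[2pt]
\sigma^{1/\gamma}&\text{if }\gamma<1,
\end{cases}
\end{equation}
where $\Gamma$ is Euler's function. Let $G(x)=\nabla_yf(y,x)|_{y=x}$ be the selection gradient.

\begin{theo}\label{th_Haldane}
Let $x$ be interior to $\X$, let $|h|\le1$, and let $\sigma\to0$.
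\begin{enumerate}
\item[(i)] For every viable set $A$ containing $x$,
\[
\frac{p_A(x,x+\sigma h)}{\sigma}\longrightarrow\frac{H_A(x)}{z_A(x)}\,\frac{(h\cdot\nabla F_A(x))_+}{\lambda(x)},
\qquad H_A(x)=\Big(\int\frac{\pi_A(dz)}{z(x)}\Big)^{-1}\in[0,\infty).
\]
\item[(ii)] For a monomorphic resident,
\[
\frac{p_{\{x\}}(x,x+\sigma h)}{e_\sigma(x)}\longrightarrow\frac{\mathfrak c(x)}{\lambda(x)\bar a(x)}\,\big(h\cdot G(x)\big)_+^{1/\kappa(x)} .
\]
This convergence is uniform in $h$, and locally uniform in $x$ on $\{\gamma\ne1\}$.
\end{enumerate}
\end{theo}

Since the advantage of the mutant is $s=\sigma h\cdot G(x)+O(\sigma^2)$, part (ii) gives the three orders $s$, $s/\ln(1/s)$ and $s^{1/\gamma}$.

\subsection{The canonical equation}

Let $O$ be the set of interior points of $\X$ where $\gamma\neq1$ and $G\ne0$. On $O$, consider the equation
\begin{equation}\label{CEAD}
\dot x=\frac{\mathfrak c(x)}{\beta(x,x)}\int h\,\big(h\cdot G(x)\big)_+^{1/\kappa(x)}\,m(h)\,dh .
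\end{equation}

\begin{theo}\label{th_CEAD}
For $x_0\in O$, equation \eqref{CEAD} has a unique maximal solution in $O$. Suppose that it is defined on $[0,T]$. Start $A^\sigma$ from $\{x_0\}$, and accelerate it by the factor $\sigma^{-1-1/\kappa(x)}$ while it is in state $\{x\}$. As $\sigma\to0$, the accelerated process stays monomorphic on $[0,T]$ with probability tending to one, and its trait converges uniformly in probability to the solution of \eqref{CEAD}.
\end{theo}

On $\{\gamma>1\}$ the time scale is the classical one, $\sigma^{-2}$, and \eqref{CEAD} reads
\[
\dot x=\frac12\,\frac{\hat a(x)}{\beta(x,x)}\,\Sigma\, G(x),\qquad \Sigma=\int hh^{\top}m(h)\,dh .
\]
This is the equation of \cite{DL}, with the harmonic mean $\hat a/\beta$ of the density in place of its mean $\bar a/\beta$. On $\{\gamma<1\}$ the speed is proportional to $|G|^{1/\gamma}$, and the time scale depends on the current trait.

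In particular, the zeros of $\hat a$ are rest points that the fitness function does not detect. Take $d=1$, $r=1$, $\beta\equiv1$, $a(x)=2x$ and $\Theta(x)=e^{-x}$ on $\X=[1/2,2]$. Then $G\equiv1$, so that selection always favours larger traits. However, $\hat a(x)=2x+1-e^x$. On the time scale $\sigma^{-2}$, a population started from $x_0=1$ never passes the root $1.256\ldots$ of this function.

\subsection{The time needed for evolutionary branching}

We now take $d=1$ and a translation-invariant kernel $\beta(x,y)=\beta_0(x-y)$, with $\beta_0$ even and $\beta_0(0)=1$. Then $G=\bar a'$. Suppose that $0$ is interior to $\X$ and that $\bar a'(0)=0$. Put
\[
b=-\bar a''(0),\qquad k=-\beta_0''(0),\qquad v=r\,\E\big[\big((\ln\Theta)'(0)\big)^2\big].
\]
The criterion of \cite{Metz,CM} for $0$ to be an attracting branching point of $f$ is $0<b<k\bar a(0)$. Start $A^\sigma$ from $\{0\}$, and let $T^\sigma_\eta$ be the first time at which it contains two traits at distance at least $\eta$.

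\begin{theo}\label{th_branch}
Assume that $0<b<k\bar a(0)$ and $\gamma(0)>1$, and let
\[
\chi=1+\max\Big(1,\frac{v}{k\bar a(0)}\Big).
\]
For every $\eps>0$ there is $\eta_0>0$ such that, for all $\eta\in(0,\eta_0)$,
\[
\lim_{\sigma\to0}\P\big(\sigma^{-\chi+\eps}\le T^\sigma_\eta\le\sigma^{-\chi-\eps}\big)=1 .
\]
\end{theo}

The quantity $v$ depends on the slope of $\Theta$ at $0$. On a small trait interval this slope can be changed at will, with a compensating change in $a$, while $\bar a$, $\beta$ and $\gamma(0)$ stay fixed. Hence models with the same invasion fitnesses can have any branching exponents $\chi\ge2$.

\section{Proofs}\label{sec_proofs}

The positive constants $c$ and $C$ may change from line to line. We write w.h.p.\ for ``with probability tending to one'', and $O_\P$ for boundedness in probability. A \emph{compact family} is a compact set of viable tuples of distinct traits, of fixed length.

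Let $\LL$ be the generator of \eqref{LV}. We use the following standard consequences of Dynkin's formula for a smooth function $V\ge0$. If $\LL V\le C-cV$, then
\begin{equation}\label{dynkin}
\E[V(Z_t)]\le e^{-ct}\,\E[V(Z_0)]+\frac Cc,\qquad \P\Big(\sup_{t\le T}V(Z_t)\ge\alpha\Big)\le\frac{\E[V(Z_0)]+CT}{\alpha}.
\end{equation}
If $\LL V\le V'-cV$ for some function $V'\ge0$, then $\pi(V)\le\pi(V')/c$ for every invariant probability $\pi$.

\subsection{Proof of Proposition \ref{prop_stat}}

On $\R^A$, set $\langle X,Y\rangle=\sum_xw(x)X(x)Y(x)$. The matrix $B$ is self-adjoint and positive definite for this scalar product, so that $\|X\|^2=\langle X,B^{-1}X\rangle$ defines a norm. If $X_t=X_0+\Lambda_t-B\int_0^tZ_udu$ and $X'_t=X'_0+\Lambda_t-B\int_0^tZ'_udu$, for any locally bounded $Z$ and $Z'$, then
\begin{equation}\label{contr}
\frac12\frac d{dt}\|X_t-X'_t\|^2=-\langle X_t-X'_t,Z_t-Z'_t\rangle .
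\end{equation}

\begin{lemma}\label{lem_lyap}
Let $A$ be viable and $X=\ln Z$. For small $\theta>0$, the function $V_A=\exp(\theta\sqrt{1+\|X\|^2})$ satisfies $\LL V_A\le C-cV_A$, with constants that are uniform on compact families. From any initial state, almost surely as $t\to\infty$,
\[
\sup_{u\le t}|X_u|=O(\ln t),\qquad \frac1t\int_0^tZ_udu\to z_A,\qquad \frac{L_t(y)}t\to F_A(y).
\]
\end{lemma}

\begin{proof}
The function $W=\sqrt{1+\|X\|^2}$ has a bounded gradient and a Hessian of order $1/W$. The jumps of $X$ are bounded, and its mean drift is $B(z_A-e^X)$. Hence
\[
\LL W=\frac{\langle X,z_A-e^X\rangle+O(1)}{W}\le\frac{C-c|X|}W,
\]
where we used $z_A>0$. Since $\LL V_A\le\theta V_A(\LL W+C\theta)$, the first claim follows. The bound on $X$ comes from \eqref{dynkin} and the Borel--Cantelli lemma along $t=2^j$. The two limits then follow from $B\int_0^tZ_udu=\Lambda_t-X_t+X_0$.
\end{proof}

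The process $X$ is Feller, so Lemma \ref{lem_lyap} gives an invariant probability. Any such probability is carried by $\{Z(x)\le a(x)/\beta(x,x),\ x\in A\}$, by comparison with the logistic equation, and has mean $z_A$. Next, we have
\begin{equation}\label{logineq}
(\ln z-\ln z')(z-z')\ge\frac{(z-z')^2}{z\vee z'}\qquad(z,z'>0).
\end{equation}
By \eqref{contr}, two solutions driven by the same catastrophes therefore satisfy $\int_0^\infty|Z_t-Z'_t|^2dt<\infty$. They have the same time averages for every Lipschitz function, so all ergodic invariant probabilities coincide. This proves Proposition \ref{prop_stat}, and shows that the stationary process is ergodic. \qed

\subsection{Proof of Theorem \ref{th_PES}}

We first bound the total number $N$ of individuals. If $N\ge z_1K$, with $z_1=2\max\lambda/\min\beta$, deaths are at least twice as frequent as births. The generator applied to $2^N$ is therefore at most $CK2^{z_1K}$. By the maximal inequality, a total density that is bounded at time $0$ stays below some constant $z_{\max}$ up to time $K$, w.h.p.

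In the next two lemmas there are no mutations. For each trait $x$ present at time $0$, define
\[
X^K_t(x)=\ln Z_0^K(x)+\Lambda_t(x)-\sum_y\beta(x,y)\int_0^tZ^K_u(y)du,\qquad M_t(x)=Z_t^K(x)e^{-X_t^K(x)}.
\]
A binomial variable with parameters $(n,\Theta)$, divided by $\Theta$, has mean $n$ and variance $n(1/\Theta-1)$. It follows that $M(x)$ is a nonnegative local martingale started from $1$, with predictable bracket
\begin{equation}\label{bracket}
\frac1K\int_0^te^{-X^K_u(x)}M_u(x)\Big(\lambda(x)+\mu(x)+\sum_y\beta(x,y)Z^K_u(y)+r\E\Big[\frac1{\Theta(x)}-1\Big]\Big)du .
\end{equation}
In particular $\sup_tM_t(x)=O_\P(1)$. The process $X^K(x)$ remains defined after the extinction of $x$, which allows us to apply \eqref{contr} directly to the finite population.

Let $\ell_K=(\ln K)^{1/3}$. A sequence of states is called \emph{$A$-regular} if the traits present are those of $A$, and their densities are bounded and at least $e^{-\ell_K}$.

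\begin{lemma}\label{lem_assembly}
Let $A\subset A'$ be finite sets, with $A$ viable and $F_A<0$ on $A'\setminus A$. Start from $A'$-regular states, and let $\ln K\ll t_K=K^{o(1)}$. There is $C$ such that, w.h.p., the set of traits present equals $A$ throughout $[C\ln K,t_K]$. Moreover,
\[
\frac1{t_K}\int_0^{t_K}|Z_t^K-Z_t^*|^2dt\to0\quad\text{in probability},
\]
where $Z^*$ is a stationary solution of \eqref{LV} for $A$, driven by the same catastrophes and extended by $0$ to $A'$.
\end{lemma}

\begin{proof}
We use the matrix and the norm associated with $A'$. Let $X^*_t=X_0^*+\Lambda_t-B\int_0^tZ^*_udu$, with $X_0^*=\ln Z_0^*$ on $A$ and $X^*_0=0$ elsewhere. Then $X^*=\ln Z^*$ on $A$, while $X_t^*(x)/t\to F_A(x)<0$ for $x\notin A$. Put $Y=X^K-X^*$. Let $\tau'$ be the first time at which $|M(x)-1|\ge K^{-1/4}$ for some $x\in A$, or the total density exceeds $z_{\max}$.

For $x\in A$ we have $Y(x)=\ln Z^K(x)-\ln Z^*(x)-\ln M(x)$. By \eqref{logineq}, before $\tau'$,
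\begin{equation}\label{resid}
-Y(x)\big(Z^K(x)-Z^*(x)\big)\le-c\big(Z^K(x)-Z^*(x)\big)^2+CK^{-1/4}.
\end{equation}
For $x\notin A$,
\[
-Y(x)Z^K(x)=-Y(x)e^{Y(x)}M(x)e^{X^*(x)}\le M(x)e^{X^*(x)},
\]
and the integral of the right-hand side over $[0,\infty)$ is $O_\P(1)$. Since $\|Y_0\|=O_\P(\ell_K)$, identity \eqref{contr} gives
\begin{equation}\label{energy}
\sup_{t\le\tau'\wedge t_K}\|Y_t\|^2+\int_0^{\tau'\wedge t_K}\sum_{x\in A}\big(Z_t^K(x)-Z^*_t(x)\big)^2dt=O_\P(\ell_K^2).
\end{equation}

By \eqref{energy} and Lemma \ref{lem_lyap}, we have $|X^K(x)|=o(\ln K)$ in probability, uniformly on $[0,\tau'\wedge t_K]$, for $x\in A$. The bracket \eqref{bracket} at time $\tau'\wedge t_K$ is then at most $K^{-3/4}$ w.h.p. Stop $M(x)$ when its bracket reaches this value. Doob's inequality shows that $|M(x)-1|<K^{-1/4}$ on $[0,\tau'\wedge t_K]$ w.h.p. Hence $\tau'>t_K$ w.h.p., and the traits of $A$ survive.

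For $x\notin A$, we have $Z_t^K(x)=M_t(x)e^{X^*_t(x)+Y_t(x)}$. If $C$ is large, this is w.h.p.\ smaller than $1/K$ at time $C\ln K$, so that $x$ is extinct. The last assertion now follows from \eqref{energy}.

For Remark \ref{rem_TSS}, we also need the case $A'=\{x,y\}$, $A=\{y\}$, $f(y,x)>0>f(x,y)$, without Assumption \ref{PD}. These signs allow us to choose $\rho$ with
\[
\frac{\bar a(x)}{\bar a(y)}<\rho<\frac{\beta(x,x)}{\beta(y,x)}\wedge\frac{\beta(x,y)}{\beta(y,y)} .
\]
Then $X^K_t(x)-\rho X^K_t(y)\le C\ell_K+\Lambda_t(x)-\rho\Lambda_t(y)\le C\ell_K+O_\P(1)-ct$. Before $\tau'$ we have $X^K(y)\le C$, and so $Z_t^K(x)\le z_{\max}\wedge O_\P(1)e^{C\ell_K-ct}$. This bound gives the extinction of $x$, and its integral is $O_\P(\ell_K)$. The scalar $Y(y)$ satisfies
\[
\dot Y(y)=-\beta(y,y)\big(Z^K(y)-Z^*(y)\big)-\beta(y,x)Z^K(x).
\]
Multiplying by $Y(y)$ and using \eqref{resid} gives \eqref{energy} for this coordinate. The rest of the proof is unchanged.
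\end{proof}

\begin{lemma}\label{lem_invasion}
Let $A$ be viable and $F_A(y)\ne0$. Start from one individual with trait $y$ and from resident densities converging to $z\in(0,\infty)^A$. Let $\tau$ be the first time at which $Z^K(y)$ is zero or at least $(\ln K)^{-3}$. There is $C$ such that, w.h.p., $\tau\le C\ln K$ and the state at time $\tau$ is $A$-regular or $(A\cup\{y\})$-regular. Moreover,
\[
\P\big(Z_\tau^K(y)>0\big)\longrightarrow p:=\E_z\bigg[\Big(\lambda(y)\int_0^\infty e^{-L_t(y)}dt\Big)^{-1}\bigg].
\]
\end{lemma}

\begin{proof}
Let $Z$ solve \eqref{LV} from $z$ with the same catastrophes. Put $Y=X^K-\ln Z$ on $A$, and define $\tau'$ as before. The mutant adds an error term to \eqref{contr}. With \eqref{resid} we get, before $\tau\wedge\tau'$,
\[
\frac d{dt}\|Y\|^2\le CK^{-1/4}+C\|Y\|(\ln K)^{-3}.
\]
Hence $Y\to0$ uniformly up to time $\tau\wedge\tau'\wedge(\ln K)^2$. The argument with the bracket shows again that, w.h.p., $\tau'$ does not occur in this interval. So $\ln Z^K-\ln Z\to0$ on $A$ in probability, uniformly up to $\tau\wedge(\ln K)^2$. On this interval $|\ln Z|=O(\ln\ln K)$, which gives regularity once $\tau$ is bounded.

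Fix $\eps<\mu(y)\wedge(|F_A(y)|/2)$. Let $N^\pm$ be linear birth and death processes started from one individual, subject to the same catastrophes as the mutant, with birth rate $\lambda(y)$ and death rate $\mu(y)+\sum_x\beta(y,x)Z_t(x)\mp\eps$. Their laws do not depend on $K$. Under the usual monotone coupling, $N^-\le KZ^K(y)\le N^+$ up to time $\tau\wedge(\ln K)^2$, w.h.p.

Write $L_t^\pm=L_t(y)\pm\eps t$. Conditionally on the catastrophes,
\[
\frac1{1-\E[\xi^{N_t^\pm}]}=\frac{e^{-L^\pm_t}}{1-\xi}+\lambda(y)\int_0^te^{-L^\pm_u}du,\qquad 0\le\xi<1 .
\]
Between catastrophes this is Kendall's formula \cite{Kendall}, and a catastrophe replaces $1-\xi$ by $\Theta(y)(1-\xi)$. Thus $N^\pm$ survives forever with probability $p^\pm=\E[(\lambda(y)\int_0^\infty e^{-L^\pm_t}dt)^{-1}]$. Given the catastrophes and $N^\pm_t>0$, the variable $N^\pm_t$ is geometric with mean at least $e^{L_t^\pm}$.

If $F_A(y)<0$, then $N^+$ dies out almost surely, and the lemma holds with $p=0$. If $F_A(y)>0$, take $t=4\ln K/F_A(y)$. Almost surely $e^{L_t^-}\ge K^2$ for large $K$, so that $\P(N_t^-\ge K)\to p^-$. Therefore
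\[
\liminf_K\P\big(\tau\le t,\ Z^K_\tau(y)>0\big)\ge p^-,\qquad \liminf_K\P\big(\tau\le t,\ Z^K_\tau(y)=0\big)\ge1-p^+ .
\]
As $\eps\to0$, both $p^+$ and $p^-$ tend to $p$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_PES}]
Start from states as in Lemma \ref{lem_assembly}. Up to the first mutation, the population coincides with a population without mutations in which each birth is marked with probability $u_K$. Let $\tau_1/(Ku_K)$ be the time of the first mark, and let $\tilde Z$ be the vector of densities just before it.

Let $\phi\ge0$ be bounded and Lipschitz. By Lemma \ref{lem_assembly} and the ergodic theorem,
\[
Ku_K\int_0^{t/(Ku_K)}\lambda(x)Z^K_u(x)\phi(Z^K_u)\,du\longrightarrow t\,\lambda(x)\int z(x)\phi(z)\,\pi_A(dz)
\]
in probability, and locally uniformly in $t$ by monotonicity. The left-hand side is the compensator of the marks with parent $x$, weighted by $\phi$. We stop it at $\tau_1\wedge t$, and also when the total density exceeds $z_{\max}$. This gives
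\[
\E\big[\phi(\tilde Z);\ \tau_1\le t,\ \text{parent }x\big]=\E[\tau_1\wedge t]\,\lambda(x)\int z(x)\phi(z)\,\pi_A(dz)+o(1).
\]
Take $\phi=1$ and sum over $x$. With $\alpha=\sum_x\lambda(x)z_A(x)$, we find $\P(\tau_1\le t)=\alpha\int_0^t\P(\tau_1>u)du+o(1)$. So $\tau_1$ is asymptotically exponential with rate $\alpha$. The same display then shows that, in the limit and independently of $\tau_1$, the parent is $x$ with probability $\lambda(x)z_A(x)/\alpha$, and $\tilde Z$ has conditional law $z(x)\pi_A(dz)/z_A(x)$. The step $h$ is independent of these variables.

For almost every $h$, Lemma \ref{lem_invasion} applies to the mutant $y=x+\sigma h$, unless it is discarded. Since $Ku_K\ln K\to0$, no other mutation occurs before $\tau$, w.h.p. Averaging over $\tilde Z$ shows that the mutant succeeds with probability tending to $p_A(x,y)$. At time $\tau$ we are again in the setting of Lemma \ref{lem_assembly}. The pair $(A,A')$ becomes $(A,A)$ after a failure, and $(A^y,A\cup\{y\})$ after a success, by Assumption \ref{ND}.

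Both lemmas hold along arbitrary sequences of initial states. We may therefore iterate, using the strong Markov property and dominated convergence in the mutation steps. For each $j$, the first $j$ rescaled mutation times and the resulting communities converge jointly to those of $A^\sigma$, where failed mutations count as jumps from a state to itself. Each community is established within a rescaled time $O(Ku_K\ln K)=o(1)$. The limiting mutation rate is bounded, and a fixed time is almost surely not a mutation time. The theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{th_Haldane}}

From now on $Z$ is stationary, unless otherwise stated. For $x\in A$ and $y\in\X$, put
\[
D_t=L_t(y)-L_t(x),\qquad s=F_A(y),\qquad \zeta=|y-x|,\qquad J=\int_0^\infty\frac{e^{-D_t}}{Z_t(x)}\,dt .
\]
Since $e^{L_t(x)}=Z_t(x)/Z_0(x)$, formula \eqref{def_p} becomes
\begin{equation}\label{rate}
\lambda(x)z_A(x)p_A(x,y)=\frac{\lambda(x)}{\lambda(y)}\,\E[1/J].
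\end{equation}
We first show that $D_t$ is close to $st$.

\begin{lemma}\label{lem_D}
Uniformly on compact families, for all $\alpha,\alpha'>0$,
\begin{equation}\label{Dfluct}
\P\big(\exists t\ge0:\ |D_t-st|>\alpha+\alpha't\big)\le\frac{C\zeta^2}{\alpha\alpha'} .
\end{equation}
If $\zeta\le\sigma\le1$, then $D^*=\sup_{t\le1/\sigma}|D_t|$ has uniformly bounded exponential moments of every order, and
\begin{equation}\label{Jupper}
\frac1J\le e^{D^*}\Big(\int_0^{1/\sigma}\frac{dt}{Z_t(x)}\Big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\Lambda_t=\Lambda_t-\bar at$ and $Q_t=\int_0^t(Z_u-z_A)du$. Then
\begin{equation}\label{Ddec}
D_t-st=\tilde\Lambda_t(y)-\tilde\Lambda_t(x)-P_t,\qquad P_t=\sum_{x'\in A}\big(\beta(y,x')-\beta(x,x')\big)Q_t(x').
\end{equation}
We have $|Q_t|\le Ct$ and $BQ_t=\tilde\Lambda_t-X_t+X_0$. By Lemma \ref{lem_lyap}, $X_0$ has bounded moments. Hence $\E|Q_t|^4\le Ct^2$ for all $t$, and so
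\begin{equation}\label{P4}
\E[P_t^4]\le C\zeta^4t^2 .
\end{equation}
The process $P$ is continuous with stationary increments. Kolmogorov's chaining argument therefore gives the same bound for $\E[\sup_{u\le t}P_u^4]$. The other term in \eqref{Ddec} is a martingale with variance at most $C\zeta^2t$. Thus $\E[\sup_{u\le t}|D_u-su|^2]\le C\zeta^2t$. Apply Chebyshev's inequality on $[0,\alpha/\alpha']$ and on the intervals $[2^{j-1}\alpha/\alpha',2^j\alpha/\alpha']$, $j\ge1$, and sum to get \eqref{Dfluct}.

Finally, $|D_t|\le C\zeta(t+\#\{j:T_j\le t\})$, which gives the moments of $D^*$. Inequality \eqref{Jupper} is immediate.
\end{proof}

For $A=\{x\}$, let $R_t=1/(\beta(x,x)Z_t(x))$. We drop $x$ from the notation. The process $R$ solves $\dot R=1-aR$ between catastrophes and is divided by $\Theta$ at each of them. Hence
\[
R_t=e^{-\Lambda_t}\Big(R_0+\int_0^te^{\Lambda_u}du\Big).
\]
By time reversal, its stationary law is the law of $I$, and $I\ge1/a$. For small $\nu>0$, define
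\[
\omega(\nu)=\frac\nu{\hat a}\ \text{ if }\gamma>1,\qquad
\omega(\nu)=\frac{\nu\ln(1/\nu)}{\Psi'(1)}\ \text{ if }\gamma=1,\qquad
\omega(\nu)=\frac{\Gamma(1-\gamma)\E[I^{\gamma-1}]^2}{\Psi'(\gamma)}\,\nu^\gamma\ \text{ if }\gamma<1 .
\]

\begin{lemma}\label{lem_stable}
The following statements hold for every $x$, and locally uniformly on $\{\gamma\ne1\}$.
\begin{enumerate}
\item[(a)] If $\nu,s\to0$ and $\omega(\nu)/s\to\ell\in(0,\infty)$, then $\E\exp\big(-\nu\int_0^\infty e^{-st}R_tdt\big)\to e^{-\ell}$.
\item[(b)] There is $\nu_0>0$ such that $\P\big(\int_0^TR_tdt\le1/\nu\big)\le Ce^{-cT\omega(\nu)}$ for all $T>0$ and $\nu\le\nu_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(\xi)=\E[e^{-\xi I}]$ and $g=-\varphi'/\varphi$. The process $\varphi(\xi e^{-\Lambda_t})\exp(-\xi\int_0^te^{-\Lambda_u}du)$ is the conditional expectation of $e^{-\xi I}$ given the past, so it is a martingale. Therefore
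\[
-a\xi\varphi'(\xi)+r\E[\varphi(\xi/\Theta)-\varphi(\xi)]=\xi\varphi(\xi).
\]
For $s\ge0$, put $\nu_t=\nu e^{-st}$ and $\xi_t=\nu_tR_t$. The last equation shows that
\begin{equation}\label{mart}
\varphi(\xi_t)\exp\Big(-\int_0^t\xi_udu-s\int_0^t\xi_ug(\xi_u)du+\int_0^t\nu_ug(\xi_u)du\Big)
\end{equation}
is a local martingale.

By Lemma \ref{lem_mellin}, the ratio $\nu g(\nu R)/\omega(\nu)$ is bounded for small $\nu$ and $R\ge1/a$. As $\nu\to0$, it converges locally uniformly in $R$ to
\[
g_0(R)=\kappa R^{\kappa-1}/\E[I^{\kappa-1}].
\]
The function $g_0$ is bounded and Lipschitz on $[1/a,\infty)$, with stationary mean $\kappa$. Fix $\theta\in(0,\kappa)$. Two solutions with the same catastrophes satisfy $\E[1\wedge|R_t-R_t'|]\le e^{t\Psi(\theta)}|R_0-R_0'|^\theta$, and $\E[I^\theta]<\infty$. So the covariances of $g_0(R_t)$ decay exponentially, and its averages over long times converge to $\kappa$ in $L^2$. This holds in the stationary regime and also from $R_0=1/a$.

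(a) By the above, $\int_0^\infty\nu_tg(\xi_t)dt$ is bounded by a constant. It is equivalent in probability to $\kappa\int_0^\infty\omega(\nu_t)dt\sim\omega(\nu)/s$, so it tends to $\ell$. In particular, \eqref{mart} is a bounded martingale. Letting $t\to\infty$, and then using $\E[\varphi(\nu R_0)]\to1$, we obtain
\[
\E\exp\Big(-\int_0^\infty\xi_tdt-s\int_0^\infty\xi_tg(\xi_t)dt\Big)\to e^{-\ell}.
\]
Lemma \ref{lem_mellin} also gives $\xi g(\xi)\le C(\xi+\xi^\theta)$. The second term in the exponent is thus at most $Cs$ times the first, plus a term of mean $O(\nu^\theta)$. It can be removed without changing the limit.

(b) Take $s=0$, $R_0=1/a$ and $t=1/\omega(\nu)$ in \eqref{mart}. The same argument gives $\E\exp(-\nu\int_0^tR_udu)\to e^{-\kappa}$, so this expectation is at most $e^{-\kappa/2}$ for $\nu\le\nu_0$. The process $R$ is increasing in its initial value. The Markov property then yields $\E\exp(-\nu\int_0^TR_udu)\le e^{-\kappa\lfloor T\omega(\nu)\rfloor/2}$. We conclude by Markov's inequality.
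\end{proof}

\begin{proof}[Proof of Theorem \ref{th_Haldane}]
Let $y=x+\sigma h$, so that $s/\sigma\to q:=h\cdot\nabla F_A(x)$. To obtain uniformity in (ii), we allow $h$ to vary along a convergent sequence as $\sigma\to0$, and likewise $x$ when the limit satisfies $\gamma\neq1$.

Suppose first that $q>0$, and let $0<\eps<q$. By \eqref{Dfluct}, w.h.p.,
\begin{equation}\label{sandwich}
e^{-\eps}\int_0^\infty\frac{e^{-(q+\eps)\sigma t}}{Z_t(x)}dt\le J\le e^{\eps}\int_0^\infty\frac{e^{-(q-\eps)\sigma t}}{Z_t(x)}dt .
\end{equation}
By the ergodic theorem, $1/(\sigma J)\to qH_A(x)$ in probability, including when $H_A(x)=0$. By \eqref{Jupper}, $1/(\sigma J)\le Ce^{D^*}$. The expectations therefore converge, and (i) follows from \eqref{rate}.

For (ii), let $\nu_\sigma=\mathfrak c(x)e_\sigma(x)/\Gamma(1+1/\kappa)$. Then $\omega(\nu_\sigma)\sim\sigma$, and $\omega(\alpha\nu_\sigma)\sim\alpha^\kappa\sigma$ for fixed $\alpha>0$. Lemma \ref{lem_stable}(a) and \eqref{sandwich} give the convergence in law
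\[
\frac{\nu_\sigma J}{\beta(x,x)}\longrightarrow q^{-1/\kappa}\mathcal S,\qquad\text{where }\E[e^{-\alpha\mathcal S}]=e^{-\alpha^\kappa}.
\]
We claim that, for small $\sigma$ and all $\alpha\ge1$,
\[
\P\Big(\nu_\sigma\int_0^{1/\sigma}R_tdt\le\frac1\alpha\Big)\le Ce^{-c\alpha^{\kappa/2}}.
\]
If $\alpha\nu_\sigma\le\nu_0$, this follows from Lemma \ref{lem_stable}(b), since $\omega(\alpha\nu_\sigma)\ge c\alpha^{\kappa/2}\sigma$. Otherwise the event is empty, because $R\ge1/a$. By \eqref{Jupper} and the Cauchy--Schwarz inequality, $1/(\nu_\sigma J)$ is then bounded in $L^2$. Since $\E[1/\mathcal S]=\int_0^\infty e^{-\alpha^\kappa}d\alpha=\Gamma(1+1/\kappa)$, we get
\begin{equation}\label{rate_asym}
\frac{\E[1/J]}{e_\sigma(x)}\longrightarrow\frac{\mathfrak c(x)}{\beta(x,x)}\,q_+^{1/\kappa}.
\end{equation}
This is (ii), by \eqref{rate} and $z_{\{x\}}(x)=\bar a(x)/\beta(x,x)$.

If $q\le0$, replace $D_t$ by $D_t+(\delta-q)\sigma t$ with $\delta>0$. This increases $1/J$, and the above arguments apply with $\delta$ in place of $q$. Letting $\delta\to0$ shows that both limits are zero.
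\end{proof}

\subsection{Proof of Theorem \ref{th_CEAD}}

The function $\gamma$ is $C^1$ by the implicit function theorem, and $1/\kappa\ge1$. So the integral in \eqref{CEAD} is a locally Lipschitz vector field on $O$. Its prefactor is positive and continuous, and only changes time along the orbits. This gives existence and uniqueness.

Stop the accelerated process when it leaves a compact neighbourhood in $O$ of the solution on $[0,T]$. By \eqref{rate} and \eqref{rate_asym}, mutants $y=x+\sigma h$ invade at rate
\[
\frac1\sigma\Big(\frac{\mathfrak c(x)}{\beta(x,x)}\big(h\cdot G(x)\big)_+^{1/\kappa(x)}+o(1)\Big)m(h)\,dh,
\]
uniformly in $x$ and $h$. An invader replaces the resident unless $f(x,y)>0$. We have $f(y,x)=\sigma h\cdot G(x)+O(\sigma^2)$ and $f(x,y)=-\sigma h\cdot G(x)+O(\sigma^2)$. Coexistence therefore requires $|h\cdot G(x)|\le C\sigma$. These steps have $m$-measure $O(\sigma)$, and their total rate is $o(1)$.

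The other jumps have size at most $\sigma$ and total rate $O(1/\sigma)$. Their drift converges uniformly to the right-hand side of \eqref{CEAD}, and their martingale part has bracket $O(\sigma)$. The trait process is thus tight, with continuous limit points that solve \eqref{CEAD} until they leave the neighbourhood. Uniqueness concludes the proof. \qed

\subsection{Proof of Theorem \ref{th_branch}}

We write $\theta_*=k\bar a(0)/v\in(0,\infty]$, so that $\chi=1+1/(\theta_*\wedge1)$. The number $\eta$ is small, and $\sigma\le\eta^2$.

\subsubsection{The successive communities}

Let $x\le0\le y$, with $0<\Delta:=y-x\le2\eta$, and put $\rho=\beta_0(\Delta)$. Taylor's formula gives
\begin{equation}\label{ftaylor}
f(y,x)=\frac\Delta2\big(k\bar a(0)\Delta-b(x+y)\big)+O(\Delta^3),\qquad
f(x,y)=\frac\Delta2\big(k\bar a(0)\Delta+b(x+y)\big)+O(\Delta^3).
\end{equation}
Since $|x+y|\le\Delta$ and $b<k\bar a(0)$, both quantities are at least $c\Delta^2$. Hence $A=\{x,y\}$ is viable, with $z_A(y)=f(y,x)/(1-\rho^2)$ and $z_A(x)=f(x,y)/(1-\rho^2)$.

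For such a pair, and also for $A=\{0\}$, the total mean density is $\bar a(0)+O(\eta)$. Therefore
\begin{equation}\label{convex}
F_A''=k\bar a(0)-b+O(\eta)>0\qquad\text{on }[-2\eta,2\eta].
\end{equation}
We regard $\{0\}$ as the pair $x=y=0$, with $\Delta=0$; in that case $F_A$ has a double zero. By \eqref{convex}, a nearby mutant $y'$ has positive fitness if and only if $y'\notin[x,y]$. If $y'>y$, the pair $\{x,y'\}$ is viable and its fitness function is negative on $(x,y')$, so that $A^{y'}=\{x,y'\}$. The case $y'<x$ is symmetric. Until $T^\sigma_\eta$, the state is thus a pair $x\le0\le y$, and each jump moves one endpoint outwards by at most $\sigma$.

For $\Delta>0$, let $U=\ln Z(y)-\rho\ln Z(x)$ and $\Xi=\Lambda(y)-\rho\Lambda(x)$. By \eqref{LV},
\begin{equation}\label{U}
dU_t=d\Xi_t-(1-\rho^2)Z_t(y)\,dt .
\end{equation}
The L\'evy process $\Xi$ has mean $f(y,x)$, and its jumps are $\Delta(\ln\Theta)'(0)+O(\Delta^2)$. Hence, for $0\le\theta\le1$,
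\begin{equation}\label{psi}
\psi(\theta):=\ln\E[e^{-\theta\Xi_1}]=-\theta f(y,x)+\frac{\theta^2v\Delta^2}2+O(\Delta^3).
\end{equation}

\subsubsection{Upper bound on the branching time}

We bound from below the rate at which the branch closer to $0$ moves outwards.

\begin{lemma}\label{lem_fast}
Let $0<\theta<\theta_*\wedge1$ and $0<\delta<1$. If $\eta$ is small, there is $c>0$ with the following property. For $x\le0\le y\le|x|$ with $0\le\Delta\le\eta$, and for $\delta\sigma\le\zeta\le\sigma$,
\[
\lambda(y)z_A(y)p_A(y,y+\zeta)\ge c\,\sigma^2(1+\Delta/\sigma)^{2-1/\theta}.
\]
\end{lemma}

\begin{proof}
We use \eqref{rate} with parent $y$ and mutant $y+\zeta$. By \eqref{convex}, $s=F_A(y+\zeta)$ lies between two constant multiples of $\sigma(\sigma+\Delta)$. Suppose first that $\Delta>0$. All constants below are independent of $\Delta$.

\emph{Step 1: moments.} Let $V=e^{-\theta U}$ and $S=Z(x)+Z(y)$. Since $x+y\le0$ and $\theta<\theta_*$, formulas \eqref{ftaylor} and \eqref{psi} give $\psi(\theta)\le-c\Delta^2$. Also, $Z(y)V=Z(y)^{1-\theta}Z(x)^{\rho\theta}$ is bounded. By \eqref{U},
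\begin{equation}\label{LV2}
\LL V=\big(\psi(\theta)+\theta(1-\rho^2)Z(y)\big)V\le\Delta^2(C-cV).
\end{equation}
In particular $\E[V]\le C$.

Between catastrophes, $\frac d{dt}(1/S)\le1-(a(0)-C\eta)/S$. At a catastrophe, $1/S$ is multiplied by at most $(1+C\eta)/\Theta(0)$. The drift and the jumps of $\ln(1+V)$ are $O(\eta)$. Therefore
\[
\LL\Big(\frac{1+V}S\Big)\le\big(C\eta-\hat a(0)\big)\frac{1+V}S+1+V .
\]
Since $\hat a(0)>0$, we get $\E[(1+V)/S]\le C$. Distinguishing the cases $Z(y)\ge S/2$ and $Z(x)\ge S/2$, and using $\rho\le1$, we also have
\begin{equation}\label{invZ}
\frac1{Z(y)}\le C\,\frac{1+V^{1/\theta}}S .
\end{equation}
It follows that $\E[Z(y)^{-\theta}]\le C$. As $f(x,y)\ge c\Delta^2$, the same argument applies to $Z(x)$ with a smaller exponent. So $X=\ln Z$ has uniformly bounded moments.

\emph{Step 2: inequality \eqref{Dfluct} holds uniformly in $\Delta$.} It suffices to check \eqref{P4}. Write $Q^\pm=Q(y)\pm Q(x)$, and similarly for $\tilde\Lambda$ and $X$. Then
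\[
(1\pm\rho)Q_t^\pm=\tilde\Lambda_t^\pm-X_t^\pm+X_0^\pm .
\]
As before, $\E[(Q_t^+)^4]\le Ct^2$. We also have $\E[(Q^-_t)^4]\le Ct^2/\Delta^4$. For $t\le\Delta^{-2}$ this follows from $|Q^-_t|\le Ct$. For larger $t$ it follows from the last identity, because $1-\rho\ge c\Delta^2$ and $\tilde\Lambda^-$ has jumps of order $\Delta$. In \eqref{Ddec}, the coefficient of $Q^+$ is $O(\zeta)$, and that of $Q^-$ is
\[
\tfrac12\big(\beta_0(\zeta)-\beta_0(0)-\beta_0(\Delta+\zeta)+\beta_0(\Delta)\big)=O(\zeta\Delta).
\]
This proves \eqref{P4}.

\emph{Step 3: conclusion.} Let $\alpha$ be a large constant and $n=1+\Delta^2/s$. Since $\zeta^2\le Cs$, Step 2 shows that, outside an event of probability $C/\alpha$,
\[
D_t\ge st/2-\alpha\qquad\text{for all }t.
\]
Apply \eqref{dynkin} and \eqref{LV2} on each interval $[j/s,(j+1)/s]$ and sum over $j$. Outside another event of probability $C/\alpha$, we get $V_t\le\alpha ne^{\theta st/4}$ for all $t$. When both bounds hold, \eqref{invZ} gives
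\[
J\le Ce^\alpha(\alpha n)^{1/\theta-1}\int_0^\infty e^{-st/4}\,\frac{1+V_t}{S_t}\,dt .
\]
The integral has mean at most $C/s$. Hence $J\le Cn^{1/\theta-1}/s$ with probability at least $1/2$, and $\E[1/J]\ge c\,s\,n^{1-1/\theta}$. Since $n\le C(1+\Delta/\sigma)$ and $s\ge c\sigma^2(1+\Delta/\sigma)$, the result follows.

If $\Delta=0$, Step 3 applies with $V=1$ and $S=Z(0)$, using Lemma \ref{lem_D} and $\E[1/S]=1/\hat a(0)$.
\end{proof}

Choose $\delta$ with $\int_\delta^1m>0$. By Lemma \ref{lem_fast} and its mirror image, the nondecreasing process $\Delta$ leaves $[j\delta\sigma,(j+1)\delta\sigma)$ at rate at least $c\sigma^2(1+j)^{2-1/\theta}$. Therefore
\[
\E[T^\sigma_\eta]\le C\sigma^{-2}\sum_{0\le j\le\eta/(\delta\sigma)}(1+j)^{1/\theta-2}\le C\sigma^{-1-1/\theta}.
\]
Taking $\theta$ close to $\theta_*\wedge1$ and using Markov's inequality proves the upper bound in Theorem \ref{th_branch}.

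\subsubsection{Lower bound on the branching time}

We now bound from above the rate at which the branch farther from $0$ moves. Let $\mathcal K$ be the compact family of pairs $x\le0\le y$ with $\eta/4\le\Delta\le\eta$ and $x+y\ge-\eta^2$.

\begin{lemma}\label{lem_slow}
Let $\theta=1$, or $\theta_*<\theta<1$. If $\eta$ is small, there is $C$ such that $\lambda(y)z_A(y)p_A(y,y')\le C\sigma^{1/\theta}$ for all $A\in\mathcal K$, all $|y'-y|\le\sigma$ and all small $\sigma$.
\end{lemma}

\begin{proof}
Let $J_0=\int_0^{1/\sigma}dt/Z_t(y)$. We always have $J_0\ge c/\sigma$, which settles the case $\theta=1$ by \eqref{rate} and \eqref{Jupper}. For $\theta<1$, by the Cauchy--Schwarz inequality, it suffices to show that $\P(J_0<c\sigma^{-1/\theta})$ is smaller than every power of $\sigma$, for some $c>0$.

Fix $\theta_1\in(\theta_*,\theta)$. By \eqref{ftaylor} and \eqref{psi}, we have $\psi'(0)<0<\psi(\theta_1)$ on $\mathcal K$ if $\eta$ is small. So $\psi$ has a root $\theta_0\in(0,\theta_1)$, and $\psi'(\theta_0)\ge c$ on $\mathcal K$. Under the probability with density $e^{-\theta_0\Xi_t}$, the process $\Xi$ has mean $-\psi'(\theta_0)t$ and bounded jumps. Changing the measure back at its first passage below $-\ell$ gives, for large $\ell$,
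\begin{equation}\label{cramer}
\P\Big(\inf_{t\le\ell^2}\Xi_t\le-\ell\Big)\ge ce^{-\theta_1\ell}.
\end{equation}

Take $\ell=\ln(1/\sigma)/\theta$, and cut $[0,1/\sigma]$ into blocks of length $3\ell^2$. Let $c_0$ be the constant $c$ of Lemma \ref{lem_lyap}. By \eqref{dynkin}, $V_A\le e^{c_0\ell^2}$ throughout $[0,1/\sigma]$, except with probability $C\sigma^{-1}e^{-c_0\ell^2}$.

Suppose that this bound holds at the start of a block. By \eqref{dynkin} again, after time $\ell^2$ we have $U\le C$ with conditional probability at least $1/2$. By \eqref{U} and \eqref{cramer}, $U$ then falls below $C-\ell$ within a further time $\ell^2$, with conditional probability at least $ce^{-\theta_1\ell}$. Now $Z(y)\le Ce^U$, and the growth rate of $Z(y)$ is bounded. In that case $Z(y)\le Ce^{-\ell}$ for one unit of time, and so $J_0\ge ce^\ell=c\sigma^{-1/\theta}$. Conditioning successively on the blocks, we obtain
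\[
\P\big(J_0<c\sigma^{-1/\theta}\big)\le C\sigma^{-1}e^{-c_0\ell^2}+\big(1-c\sigma^{\theta_1/\theta}\big)^{\lfloor1/(3\sigma\ell^2)\rfloor}.
\]
Both terms are smaller than every power of $\sigma$, because $\theta_1<\theta$.
\end{proof}

By time $T_\eta^\sigma$, the quantity $|x|\vee y$ must rise from $\eta/4$ to $\eta/2$. This takes at least $\eta/(4\sigma)-1$ jumps made from states with $\eta/4\le\Delta<\eta$. Consider such a jump, and suppose by symmetry that the mutant is positive. Its parent is then $y$, and $y\ge|x|-\sigma$, so that the pair belongs to $\mathcal K$. By Lemma \ref{lem_slow}, these jumps occur at total rate at most $C\sigma^{1/\theta}$. Hence $T_\eta^\sigma\ge c\sigma^{-1-1/\theta}$ w.h.p. We take $\theta=1$ if $\theta_*\ge1$, and $\theta$ close to $\theta_*$ otherwise. This completes the proof of Theorem \ref{th_branch}. \qed

\appendix

\section{The Laplace transform of the exponential functional}

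For a fixed trait, the next lemma follows from known tail estimates for $I$; see \cite{MZ}. The recursion \eqref{rec} is from \cite{CPY}. We include a proof that gives uniformity.

\begin{lemma}\label{lem_mellin}
We have $\E[I^\theta]<\infty$ for $\theta<\gamma$. The function $g(\xi)=\E[Ie^{-\xi I}]/\E[e^{-\xi I}]$ is nonincreasing, and
\[
\xi g(\xi)\sim\frac{\kappa\,\omega(\xi)}{\E[I^{\kappa-1}]}\qquad\text{as }\xi\to0 .
\]
These estimates are locally uniform in the trait on $\{\gamma\neq1\}$.
\end{lemma}

\begin{proof}
The function $g$ is nonincreasing because a Laplace transform is log-convex. The generator of $R$ maps $R^\theta$ to $\theta R^{\theta-1}+\Psi(\theta)R^\theta$. For $0<\theta<\gamma$ this is at most $C-cR^\theta$ on $[1/a,\infty)$, which gives the moment bound. Stationarity then gives
\begin{equation}\label{rec}
\E[I^\theta]=-\frac{\theta}{\Psi(\theta)}\,\E[I^{\theta-1}],\qquad0<\operatorname{Re}\theta<\gamma .
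\end{equation}
If $\gamma>1$, then $g(\xi)\to\E[I]=1/\hat a$. The convergence is locally uniform, since a moment of order larger than one is locally bounded.

Let $\gamma\le1$. By Mellin inversion and \eqref{rec},
\[
\E[Ie^{-\xi I}]=-\frac1{2\pi i}\int_{\operatorname{Re}\theta=\gamma/2}\Gamma(1-\theta)\,\xi^{\theta-1}\,\frac{\theta\,\E[I^{\theta-1}]}{\Psi(\theta)}\,d\theta .
\]
The function $\E[I^{\theta-1}]$ is holomorphic and bounded for $0\le\operatorname{Re}\theta\le1+\gamma/2$. If $\Psi(\theta)=0$ and $0<\operatorname{Re}\theta\le\gamma$, then
\[
r+a\operatorname{Re}\theta\le|r+a\theta|=r\big|\E[\Theta^{-\theta}]\big|\le r\E[\Theta^{-\operatorname{Re}\theta}]\le r+a\operatorname{Re}\theta,
\]
which forces $\theta=\gamma$. Moreover, $\Psi(\theta)=-a\theta+O(1)$ in vertical strips. So for small $\delta>0$, the simple zero $\gamma$ is the only zero of $\Psi$ with $\gamma/2\le\operatorname{Re}\theta\le\gamma+\delta$. By Rouch\'e's theorem, $\delta$ can be chosen locally uniformly in the trait. If $\gamma<1$, we also take $\gamma+\delta<1$.

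Since $\Gamma$ decays exponentially on vertical lines, we may move the contour to $\operatorname{Re}\theta=\gamma+\delta$. For $\gamma<1$ we cross a simple pole, and obtain
\[
\E[Ie^{-\xi I}]=\frac{\gamma\,\Gamma(1-\gamma)\,\E[I^{\gamma-1}]}{\Psi'(\gamma)}\,\xi^{\gamma-1}+O(\xi^{\gamma-1+\delta}),
\]
with a locally uniform error. For $\gamma=1$ the pole is double, and $\E[Ie^{-\xi I}]=\ln(1/\xi)/\Psi'(1)+O(1)$. As $\E[e^{-\xi I}]\to1$, the lemma follows.
\end{proof}

\section{An example satisfying the assumptions}\label{app_ND}

Let $\beta(x,y)=e^{-k|x-y|^2/2}$, which satisfies Assumption \ref{PD}, and let $\bar a$ be a polynomial that is positive on $\X$. For every finite $A$, the function $F_A$ extends analytically to $\R^d$. It is not identically zero, since $F_A-\bar a$ tends to zero at infinity. Hence $F_A\ne0$ almost everywhere.

It remains to show that $F_{A'\cup\{y\}}(x)\neq0$ for almost every $y$, whenever $A'$ is finite and $x\notin A'$. Let $\tilde\beta$ be the Schur complement of the kernel $\beta$ with respect to $A'$. Then
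\[
F_{A'\cup\{y\}}(x)=F_{A'}(x)-\frac{\tilde\beta(x,y)}{\tilde\beta(y,y)}F_{A'}(y).
\]
If this vanished on a set of positive measure, analyticity would give $F_{A'}(x)\tilde\beta(y,y)=\tilde\beta(x,y)F_{A'}(y)$ for all $y\in\R^d$. As $|y|\to\infty$, $\tilde\beta(y,y)\to1$ and the right-hand side tends to $0$. Thus $F_{A'}(x)=0$, and $\tilde\beta(x,\cdot)F_{A'}\equiv0$. This is impossible, because $\tilde\beta(x,x)>0$ and $F_{A'}\not\equiv0$. So Assumption \ref{ND} holds.

\begin{thebibliography}{99}

\bibitem{BK} F. Boenkost and G. Kersting. Haldane's asymptotics for supercritical branching processes in an iid random environment. Preprint, 2021.

\bibitem{CPY} P. Carmona, F. Petit and M. Yor. On the distribution and asymptotic results for exponential functionals of L\'evy processes. In \emph{Exponential Functionals and Principal Values Related to Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, 1997.

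\bibitem{Ch} N. Champagnat. A microscopic interpretation for adaptive dynamics trait substitution sequence models. \emph{Stochastic Process. Appl.} 116, 2006.

\bibitem{CJR} N. Champagnat, P.-E. Jabin and G. Raoul. Convergence to equilibrium in competitive Lotka--Volterra and chemostat systems. \emph{C. R. Math. Acad. Sci. Paris} 348, 2010.

\bibitem{CM} N. Champagnat and S. M\'el\'eard. Polymorphic evolution sequence and evolutionary branching. \emph{Probab. Theory Related Fields} 151, 2011.

\bibitem{DL} U. Dieckmann and R. Law. The dynamical theory of coevolution: a derivation from stochastic ecological processes. \emph{J. Math. Biol.} 34, 1996.

\bibitem{ESZ} N. Enriquez, C. Sabot and O. Zindy. Limit laws for transient random walks in random environment on $\mathbb Z$. \emph{Ann. Inst. Fourier} 59, 2009.

\bibitem{EK} M. Esser and A. Kraut. Crossing a fitness valley in a changing environment: with and without pit stop. Preprint, 2025.

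\bibitem{Ewens} W. J. Ewens. The probability of survival of a new mutant in a fluctuating environment. \emph{Heredity} 22, 1967.

\bibitem{FMS} E. Ferragu, A. Marguet and C. Smadi. Competitive Lotka--Volterra systems with random catastrophes: invasion fitnesses and reversal of the competitive hierarchy. arXiv:2610.29888, 2026.

\bibitem{Haldane} J. B. S. Haldane. A mathematical theory of natural and artificial selection, Part V: selection and mutation. \emph{Proc. Cambridge Philos. Soc.} 23, 1927.

\bibitem{JR} J. Johansson and J. Ripa. Will sympatric speciation fail due to stochastic competitive exclusion? \emph{Amer. Nat.} 168, 2006.

\bibitem{Kendall} D. G. Kendall. On the generalized ``birth-and-death'' process. \emph{Ann. Math. Statist.} 19, 1948.

\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random environment. \emph{Compositio Math.} 30, 1975.

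\bibitem{Lande} R. Lande. Risks of population extinction from demographic and environmental stochasticity and random catastrophes. \emph{Amer. Nat.} 142, 1993.

\bibitem{Lin} J. Y. Lin, O. Granek, J. Sodicoff, S. Kuehn, D. Pincus and V. Vitelli. Natural selection in the wake of catastrophe. arXiv:2606.09040, 2026.

\bibitem{MS} \'E. Martin and D. Steinsaltz. Evolution of fast and slow life histories in resource-constrained populations with mass-mortality events. arXiv:2609.14597, 2026.

\bibitem{MZ} K. Maulik and B. Zwart. Tail asymptotics for exponential functionals of L\'evy processes. \emph{Stochastic Process. Appl.} 116, 2006.

\bibitem{Metz} J. A. J. Metz, S. A. H. Geritz, G. Mesz\'ena, F. J. A. Jacobs and J. S. van Heerwaarden. Adaptive dynamics, a geometrical study of the consequences of nearly faithful reproduction. In \emph{Stochastic and Spatial Structures of Dynamical Systems}, North-Holland, 1996.

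\bibitem{OW} S. P. Otto and M. C. Whitlock. The probability of fixation in populations of changing size. \emph{Genetics} 146, 1997.

\bibitem{RO} J. Ramirez Osorio. Coexistence and extinction in stochastic Lotka--Volterra systems with Volterra--Lyapunov stable interactions. arXiv:2610.28174, 2026.

\bibitem{RD} J. Ripa and U. Dieckmann. Mutant invasions and adaptive dynamics in variable environments. \emph{Evolution} 67, 2013.

\end{thebibliography}

\end{document}
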